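# Tight Approximability of Generalized Minimum Spanning Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Generalized Minimum Spanning Tree problem (GMST), one point must be chosen from each of several clusters so that the minimum spanning tree of the chosen points is as short as possible. For clusters of at most $r$ points in a metric space, Pop, Still, and Kern [2005] gave a $2r$-approximation. The standard reduction from hypergraph vertex cover excludes only ratios below $r$, and in the plane it gives a bound of order $\sqrt r$.

We show that the right constant in front of $r$ is the reciprocal of the Steiner ratio $\rho$. We give a combinatorial $(r/\rho+\varepsilon)$-approximation for every metric space. For general metrics, the rectilinear plane, and every Euclidean space of dimension at least two, we prove that the constant $1/\rho$ is optimal unless $\mathrm P=\mathrm{NP}$.

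For each $r\ge4$, we exclude all ratios below $2r-1$ in general metrics, below $(3r-1)/2$ in the rectilinear plane, and below $1+\frac2{\sqrt3}(r-1)$ in the Euclidean plane. These bounds are within an additive $1$, $1/2$, and (by the recently announced Gilbert–Pollak inequality) $0.155$ of the algorithm. For $r=2,3$ they hold under the Unique Games Conjecture.

## 1 Introduction

An instance of the Generalized Minimum Spanning Tree problem consists of disjoint finite sets $V_1,\dots,V_k$, called *clusters*, in a metric space. A *selection* contains exactly one point from each cluster, and its cost is the length of its minimum spanning tree. The task is to find a cheapest selection. We write $r$-GMST for the problem in which every cluster has at most $r$ points.

Myung, Lee, and Tcha [15] introduced the problem. It models a backbone joining local networks through one gateway each; see Pop [17] for a survey. Slavík [21] showed that tour and tree problems with bounded clusters can be approximated by rounding a linear program. Pop, Still, and Kern [19] obtained a $2r$-approximation for $r$-GMST by such a rounding. To our knowledge, this has remained the best ratio, even in the plane.

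The known lower bounds come from vertex cover in hypergraphs. If the vertices are placed at pairwise distance one and each hyperedge becomes a cluster, a selection is essentially a vertex cover. This cannot prove hardness beyond $r$, since vertex cover has an $r$-approximation. In the plane, the length of a tree can grow like the square root of the number of its points, and Safra and Schwartz [20] obtained hardness of order $\sqrt r$ for group Steiner tree. Their bound transfers to GMST up to a constant factor. This left a factor of two open in general metrics, and the order of growth open in the plane.

**Our contributions.** We close both gaps. Write $\operatorname{mst}(X)$ for the length of a minimum spanning tree of $X$. The *Steiner ratio* of a metric space is the largest $\rho\le 1$ such that

$$\operatorname{mst}(Y)\ge\rho\,\operatorname{mst}(X)\qquad\text{for all finite sets }X\subseteq Y.\tag{1}$$

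Doubling and shortcutting a tree shows that always $\rho\ge1/2$. Our algorithm adapts to this constant without knowing it.

**Theorem 1.** *For every $\varepsilon>0$, there is a deterministic polynomial-time algorithm for $r$-GMST whose approximation ratio is $r/\rho+\varepsilon$ in every metric space of Steiner ratio $\rho$.*

Next, we prove lower bounds for each fixed cluster size.

**Theorem 2.** *For every $r\ge4$ and $\varepsilon>0$, it is NP-hard to approximate $r$-GMST within*

1. *$2r-1-\varepsilon$ in general metrics, and already in $\ell_1^d$ for some $d=d(r,\varepsilon)$;*
2. *$(3r-1)/2-\varepsilon$ in the rectilinear plane;*
3. *$1+\frac2{\sqrt3}(r-1)-\varepsilon$ in the Euclidean plane.*

*Under the Unique Games Conjecture, the same holds for $r=2,3$.*

The rectilinear plane has Steiner ratio $2/3$ by Hwang's theorem [12]. Gilbert and Pollak [11] conjectured the value $\sqrt3/2$ for the Euclidean plane, and proofs have recently been announced; see Bardamov [1] and the references there. Omitting $\varepsilon$, we obtain the following bounds.

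| Space | Earlier hardness | New hardness | New ratio | Earlier ratio |
|---|---|---|---|---|
| General metrics | $r$ | $2r-1$ | $2r$ | $2r$ |
| Rectilinear plane | $\Omega(\sqrt r)$ | $\frac32r-\frac12$ | $\frac32r$ | $2r$ |
| Euclidean plane | $\Omega(\sqrt r)$ | $\frac2{\sqrt3}r-0.155$ | $\frac2{\sqrt3}r$ | $2r$ |

Let $\rho_d$ be the Steiner ratio of Euclidean $d$-space. We can prove that the leading constant of Theorem 1 is optimal without knowing the value of $\rho_d$.

**Theorem 3.** *For every $d\ge2$, every $\varepsilon>0$, and every sufficiently large $r$, it is NP-hard to approximate $r$-GMST in Euclidean $d$-space within $(1/\rho_d-\varepsilon)\,r$.*

**Remark.** None of the three theorems depends on the Gilbert–Pollak inequality, which only evaluates $\rho_2$. The classical bounds $\rho_2\ge0.824$ [6] and $\rho_d\ge0.615$ [8] already give ratios $1.22r$ in the plane and $1.63r$ in every Euclidean space. The lower bounds use a recent theorem of Karthik and Minzer [13]. Appendix A.2 derives slightly weaker versions of Theorem 2 from the older result of [7]. The announced proof of the Unique Games Conjecture [16] would make the cases $r=2,3$ unconditional.

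**Techniques.** The algorithm repeatedly selects the least loaded point of each cluster and charges the resulting tree to the selected points. The charges are Bird's cost shares [5] from cooperative game theory. Charging the points of a cluster equally is in the spirit of the vertex cover algorithm of Bar-Yehuda and Even [3].

The lower bounds represent each hypergraph vertex by a long chain of points. Rows of closely spaced terminals that force the shape of a tree go back to Garey, Graham, and Johnson [10], and Bartlmae [2] uses well-separated cables of terminals in gap-preserving reductions. Our chains come with Steiner points, and we use a maximal matching of the hypergraph to limit how many chains can receive them.

**Further related work.** Constant ratios independent of $r$ are known when the clusters are the cells of a grid [4, 9]. If *at least* one point may be taken from each cluster, a $2r$-approximation is known [18]. Theorem 1 also holds for that version and for group Steiner tree (Section 4).

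## 2 Preliminaries

For a finite set $X$, let $N_X(t)$ be the number of components of the graph joining points of $X$ at distance at most $t$. We call them *$t$-components*. Kruskal's algorithm gives

$$\operatorname{mst}(X)=\int_0^\infty\bigl(N_X(t)-1\bigr)\,dt.\tag{2}$$

It also shows that distinct $1$-components $Z_1,\dots,Z_j$ of $X$ satisfy

$$\operatorname{mst}(X)\ge\operatorname{mst}(Z_1)+\dots+\operatorname{mst}(Z_j).\tag{3}$$

A hypergraph has *rank* $r$ if each hyperedge has at most $r$ vertices. A *vertex cover* meets every hyperedge, and $\tau$ denotes the minimum size of one. Our reductions start from the following result.

**Lemma 4 ([13, 14]).** *For every $r\ge4$ and $\eta>0$, vertex cover in hypergraphs of rank $r$ is NP-hard to approximate within $r-\eta$. Under the Unique Games Conjecture, this holds for every $r\ge2$.*

The first statement is due to Karthik and Minzer, and the second to Khot and Regev. Their hypergraphs carry vertex weights, which we remove in Appendix A.1.

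**Coincident points.** Our constructions place points of different clusters at the same location, sometimes with irrational algebraic coordinates. Moving every point by at most $1/(2k)$ makes all points distinct and rational, with polynomial bit length. This changes the cost of each selection by at most $1$.

## 3 Technical Overview

**The algorithm.** Root a minimum spanning tree and charge each point the length of its parent edge. Points shared with an optimal selection then pay no more than the length of their own minimum spanning tree. By (1), this is at most $\mathrm{OPT}/\rho$. Over many rounds, our selection rule makes all points of a cluster pay nearly the same amount. The optimal points therefore pay about a $1/r$ fraction of the total, or more, and some round costs at most about $r\cdot\mathrm{OPT}/\rho$.

**The lower bound.** Represent each vertex by a long row of equilateral triangles. The corners of a row can be joined with some length $L$, or with length $\frac{\sqrt3}2L$ if the centres of the triangles are also present. Clusters of corners force us to buy the entire rows of a vertex cover.

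Let $M$ be a maximal matching with $m$ hyperedges. In the hardest instances of vertex cover, the optimum is close to $m$, but an algorithm finds only covers of size close to $rm$. We supply one set of centres for each hyperedge of $M$, and let it go to any row of that hyperedge. An optimal cover obtains centres for almost all its rows and pays about $\frac{\sqrt3}2mL$. A cover of size $rm$ pays a further $(r-1)mL$. The ratio is $1+\frac2{\sqrt3}(r-1)$.

**Other spaces.** In $\ell_1^d$, we replace triangles by cross-polytopes. In Euclidean $d$-space, we start from an arbitrary configuration of nearly extremal ratio. Copies of it may interfere if they touch. We therefore leave gaps between them and fill the gaps recursively with much smaller copies.

## 4 The approximation algorithm

Let $o\in X$, and root a minimum spanning tree of $X$ at $o$. Let $w_X(p)$ be the length of the edge from $p$ to its parent, with $w_X(o)=0$. These numbers sum to $\operatorname{mst}(X)$.

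**Lemma 5 (Bird [5]).** *If $o\in S\subseteq X$, then $\sum_{p\in S}w_X(p)\le\operatorname{mst}(S)$.*

*Proof.* Take a minimum spanning tree of $S$ and add the parent edges of all points in $X\setminus S$. Following parent edges from any point eventually reaches $S$, so this graph connects $X$. Hence $\operatorname{mst}(X)\le\operatorname{mst}(S)+\sum_{p\in X\setminus S}w_X(p)$, which rearranges to the claim. ∎

For each $o\in V_1$, the algorithm performs the following steps.

1. Replace $V_1$ by $\{o\}$. Let $\Delta=\max_i\operatorname{dist}(o,V_i)$, and delete all points farther than $k\Delta$ from $o$. Every cluster remains nonempty.
2. Give each remaining point $p$ the load $y_p=0$.
3. For $t=1,\dots,T$, where $T=\lceil2rk^2/\varepsilon\rceil$, form $X_t$ by choosing a point of smallest load from each cluster. Then add $w_{X_t}(p)$ to $y_p$ for every $p\in X_t$.

It returns the cheapest selection encountered, after $O(r^2k^2/\varepsilon)$ minimum spanning tree computations for $\varepsilon\le 1$.

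*Proof of Theorem 1.* Let $X^*$ be an optimal selection, and consider the run with $o\in X^*$. The optimal tree joins $o$ to every cluster, so $\Delta\le\mathrm{OPT}$. Joining $o$ to a nearest point of every cluster gives $\mathrm{OPT}\le k\Delta$. Thus no point of $X^*$ is deleted. Each individual charge is at most $2k\Delta$.

If $p$ and $q$ are remaining points of the same cluster, their final loads satisfy $y_p\le y_q+2k\Delta$. This is clear if $p$ is never chosen. Otherwise, just before its last charge, the load of $p$ was at most that of $q$, and loads never decrease.

Taking $q\in X^*$ in each cluster gives

$$\sum_{t=1}^T\operatorname{mst}(X_t)=\sum_p y_p\le r\sum_{q\in X^*}y_q+2rk^2\Delta.$$

By Lemma 5 and (1), the points of $X^*$ are charged at most

$$\operatorname{mst}(X_t\cap X^*)\le\operatorname{mst}(X^*)/\rho=\mathrm{OPT}/\rho$$

in round $t$. Dividing by $T$, we obtain

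$$\min_t\operatorname{mst}(X_t)\le\frac r\rho\,\mathrm{OPT}+\varepsilon\Delta\le\Bigl(\frac r\rho+\varepsilon\Bigr)\mathrm{OPT}.\qquad∎$$

The same proof compares the output with any tree that meets all clusters, even one using arbitrary additional points of the space. If that tree has length at most $k\Delta$, choose $X^*$ among its vertices and apply (1) to its whole vertex set. Otherwise, compare with the star from $o$. This gives ratio $r/\rho+\varepsilon$ for group Steiner tree and for the "at least one" version.

## 5 The chain reduction

This section gives one reduction that serves all our lower bounds. We work in $\mathbb R^d$, $d\ge2$, with the Euclidean or the $\ell_1$ norm. The *axis* is the line $\mathbb Re_1$.

### 5.1 Chains

**Definition 6.** A family of *$(\sigma,\gamma)$-chains* consists, for each $n\ge1$, of disjoint finite sets $A$ of *anchors* and $B$ of *hubs*, computable in time polynomial in $n$. With $L=\operatorname{mst}(A)$, we require:

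- **(C1)** $0\in A$ and $L\ge n$. All points lie within distance $1$ of the axis, and $A\cup B'$ has a single $1$-component for every $B'\subseteq B$.
- **(C2)** $\operatorname{mst}(A\cup B)\le\sigma L$.
- **(C3)** There are numbers $g_b\ge0$ with $\sum_{b\in B}g_b\le\gamma L$ such that, for every $B'\subseteq B$,
$$\operatorname{mst}(A\cup B')\ge L-\sum_{b\in B'}g_b.$$

Condition (C3) limits the saving when one set of hubs is spread over several copies of a chain.

**Theorem 7 (Chain reduction).** *Suppose the space admits $(\sigma,\gamma)$-chains, and fix $r$. If $r$-GMST in this space has a polynomial-time $\alpha$-approximation with $1\le\alpha<(r-\gamma)/\sigma$, then vertex cover in hypergraphs of rank $r$ has a polynomial-time $(r-\eta)$-approximation for some constant $\eta>0$.*

### 5.2 The instance

Let $H$ be a hypergraph of rank $r$ on the vertices $1,\dots,h$, with at least one hyperedge. Greedily compute a maximal family $M$ of disjoint hyperedges, and let $m=|M|$. Then $1\le m\le\tau$, and $\bigcup M$ is a vertex cover of size at most $rm$.

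Take a chain $(A,B)$, with $n$ to be chosen later. For each vertex $v$, create the translate $(A^v,B^v)$ by the vector $4v\,e_2$, and write $b^v$ for the copy of a hub $b$. By (C1), points of different translates are at least $2$ apart. There are two kinds of clusters.

- **Covering clusters.** For each hyperedge $e$ and each choice of anchors $a_v\in A^v$, $v\in e$, create the cluster $\{a_v:v\in e\}$.
- **Hub clusters.** For each $e\in M$ and each $b\in B$, create the cluster $\{b^v:v\in e\}$.

All clusters have at most $r$ points. For fixed $r$, their number is polynomial in $n$ and $h$.

**Lemma 8.** $\mathrm{OPT}\le(\sigma m+\tau-m)L+4h$.

*Proof.* Let $C^*$ be a minimum vertex cover. For every hyperedge $e$, fix a vertex $v(e)\in e\cap C^*$. In each cluster created for $e$, select the point on the chain of $v(e)$.

By minimality, each $v\in C^*$ is the only vertex of $C^*$ in some hyperedge. The covering clusters of that hyperedge select every anchor of $A^v$. The vertices $v(e)$ with $e\in M$ are distinct, and their chains also receive all their hubs. No other location is selected.

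By (C2), these $m$ chains cost at most $\sigma L$ each. The other $\tau-m$ chains cost $L$ each. Joining the points $4v\,e_2$, $v\in C^*$, in order adds at most $4h$. ∎

**Lemma 9.** *From a selection $X$, one can compute a vertex cover $C$ with $(|C|-\gamma m)L\le\operatorname{mst}(X)$.*

*Proof.* Let $C$ consist of the vertices $v$ for which every location in $A^v$ is selected. If a hyperedge avoided $C$, we could choose an unselected anchor for each of its vertices. These anchors would form a covering cluster without a selected point. Hence $C$ is a vertex cover.

For $v\in C$, let $B_v=\{b\in B:b^v\text{ is selected}\}$. By (C1) and the spacing of the translates, the selected points on the chain of $v$ form a $1$-component of $X$. Thus (3) and (C3) give

$$\operatorname{mst}(X)\ge\sum_{v\in C}\operatorname{mst}(A\cup B_v)\ge|C|L-\sum_{v\in C}\sum_{b\in B_v}g_b.$$

Each $b\in B$ has exactly $m$ hub clusters, and each of them selects one point. The double sum is therefore at most $m\gamma L$. ∎

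### 5.3 Recovering a small cover

*Proof of Theorem 7.* Perturb the instance as in Section 2 and run the $\alpha$-approximation. In the unperturbed instance, the returned selection costs at most $\alpha(\mathrm{OPT}+1)+1$. Lemmas 8 and 9, together with $L\ge n$, yield a vertex cover $C$ with

$$|C|\le(\alpha\sigma+\gamma)\,m+\alpha(\tau-m)+\frac{6\alpha h}{n}.\tag{4}$$

Put $\xi=r-\gamma-\alpha\sigma>0$ and $n=\lceil18\alpha h/\xi\rceil$. Return the smaller of $C$ and $\bigcup M$.

If $\tau-m\le\xi m/(3\alpha)$, then (4) and $1\le m\le\tau$ give

$$|C|\le(r-\xi)m+\frac{\xi m}3+\frac\xi3\le\Bigl(r-\frac\xi3\Bigr)\tau.$$

Otherwise,

$$\Bigl|\bigcup M\Bigr|\le rm\le\frac{r}{1+\xi/(3\alpha)}\,\tau.$$

Both ratios are constants smaller than $r$. ∎

## 6 Lower bounds in the plane and in general metrics

We construct chains from $n$ consecutive stars. Each star has one hub and $q$ anchors, and consecutive stars share one anchor.

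**Lemma 10.** *The Euclidean plane admits $(\sigma,1-\sigma)$-chains with $\sigma=\sqrt3/2$. For $d\ge2$, the space $\ell_1^d$ admits them with $\sigma=d/(2d-1)$.*

*Proof.* In the Euclidean plane, let

$$A=\{(i,0):0\le i\le n\}\cup\Bigl\{\Bigl(i-\tfrac12,\tfrac{\sqrt3}2\Bigr):1\le i\le n\Bigr\},\qquad B=\Bigl\{\Bigl(i-\tfrac12,\tfrac{\sqrt3}6\Bigr):1\le i\le n\Bigr\},$$

and put $q=3$ and $\lambda=1/\sqrt3$. In $\ell_1^d$, let

$$B=\bigl\{(i-\tfrac12)e_1:1\le i\le n\bigr\},\qquad A=\bigl\{b\pm\tfrac12e_j:b\in B,\ 1\le j\le d\bigr\},$$

and put $q=2d$ and $\lambda=1/2$.

In both cases, $|A|=(q-1)n+1$. Each hub is at distance $\lambda$ from the $q$ anchors of its star, and these anchors are at pairwise distance $1$. Every other distance between distinct points of $A\cup B$ is at least $1$. It follows that $L=(q-1)n$ and that (C1) holds.

The stars connect $A\cup B$ with total length $q\lambda n$. This gives (C2) with $\sigma=q\lambda/(q-1)$, which is the stated value in both cases.

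For (C3), let $|B'|=j$. A spanning tree of $A\cup B'$ has $L+j$ edges. At most $qj$ of them have length $\lambda$, and the others have length at least $1$. Its length is therefore at least

$$L+j-qj(1-\lambda)=L-j(q-1)(1-\sigma).$$

Set $g_b=(q-1)(1-\sigma)$ for every hub. These numbers sum to $(1-\sigma)L$. ∎

*Proof of Theorem 2.* For $\gamma=1-\sigma$, Theorem 7 and Lemma 4 exclude every ratio below

$$\frac{r-1+\sigma}{\sigma}=1+\frac{r-1}{\sigma}.$$

Taking $\sigma=\sqrt3/2$ proves part 3. In $\ell_1^d$, the bound is $1+(r-1)(2-1/d)$. This proves part 2 for $d=2$, and part 1 for $d>r/\varepsilon$. ∎

## 7 Lower bounds in every Euclidean dimension

**Lemma 11.** *For every $d\ge2$ and $\delta>0$, Euclidean $d$-space admits $(\rho_d+2\delta,\gamma)$-chains for some constant $\gamma=\gamma(d,\delta)$.*

### 7.1 The construction

Choose disjoint finite sets $Q,S$, with $|Q|\ge2$, such that

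$$\nu:=\operatorname{mst}(Q\cup S)<(\rho_d+\delta)\mu,\qquad\text{where }\mu:=\operatorname{mst}(Q).$$

By continuity, their coordinates may be taken rational. Projection onto a convex set does not increase distances, so we may also assume $S\subseteq\operatorname{conv}Q$.

Apply a similarity so that $Q$ has diameter $1$ and contains $0$ and $e_1$. We call these two points its *poles*. Then $Q\cup S$ has diameter $1$, and every point other than the poles has first coordinate strictly between $0$ and $1$. In particular, $\mu,\nu\ge1$.

Fix large integers $J$ and $K$, and put $s_j=(3K)^{-j}$. Divide the segment from $0$ to $ne_1$ into $n$ *free intervals* of length $s_0=1$. In round $j=1,\dots,J$, treat each free interval as follows.

1. Divide it into $3K$ intervals of length $s_j$, grouped into $K$ consecutive triples.
2. On the middle interval of each triple, place a translate of $s_j(Q\cup S)$ whose poles are the endpoints of that interval.
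3. Declare the other two intervals of each triple free.

Let $A$ consist of all copies of $Q$ and the endpoints of all intervals still free at the end. Let $B$ consist of all copies of $S$. There are $O(n)$ points, and the diameters of the copies sum to

$$\theta n,\qquad\text{where }\theta=1-(2/3)^J.$$

### 7.2 The length of the chain

The main step is to show that the copies barely shorten each other's spanning trees.

**Lemma 12.** $\operatorname{mst}(A)\ge\theta n\,(\mu-|Q|/K)$.

*Proof.* Fix $1\le j\le J$ and $t\in[s_{j+1},s_j)$. Let $\mathcal Q_j$ be the family of copies of $Q$ placed in round $j$. We claim that

$$N_A(t)-1\ge\sum_{P\in\mathcal Q_j}\bigl(N_P(t+s_{j+1})-1\bigr).\tag{5}$$

Let $P\in\mathcal Q_j$ have left pole $a$ and right pole $b$. Every anchor outside $P$ has first coordinate smaller than that of $a$ or larger than that of $b$. Define $f_P:A\to P$ by sending the former anchors to $a$, sending the latter to $b$, and fixing $P$. We first show that

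$$\|x-y\|\le t\quad\Longrightarrow\quad\|f_P(x)-f_P(y)\|\le t+s_{j+1}.\tag{6}$$

This is immediate if both points lie in $P$, or both lie on the same side of $P$. They cannot lie on opposite sides, because $t<s_j$. By symmetry, it remains to consider $x\in P$ and $y$ to the left of $P$.

Let $y'$ be the projection of $y$ onto the axis. Since $\|x-y\|<s_j$, the point $y'$ lies in the interior of the left interval of the triple containing $P$. Only copies from later rounds are placed on that interval, so $\|y-y'\|\le s_{j+1}$. The pole $a$ lies between $y'$ and the projection of $x$. Hence

$$\|x-a\|\le\|x-y'\|\le t+s_{j+1},$$

which proves (6).

For each $P\in\mathcal Q_j$, mark one point in every $(t+s_{j+1})$-component of $P$ except the component of its left pole. Also mark the origin. Suppose that two marked points $x,y$ lie in the same $t$-component of $A$. Name them so that $x\in P\in\mathcal Q_j$, and $y$ lies in $P$ or to its left.

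By (6), the points $x=f_P(x)$ and $f_P(y)$ lie in the same $(t+s_{j+1})$-component of $P$. But $f_P(y)$ is either another marked point of $P$ or its left pole, a contradiction. The marked points thus lie in distinct $t$-components, which proves (5).

Since $N_P(u)=1$ for $u\ge s_j$, and $N_P(u)\le|Q|$ for all $u$, formula (2) gives

$$\int_{s_{j+1}}^{s_j}\bigl(N_P(t+s_{j+1})-1\bigr)\,dt\ge s_j\mu-2s_{j+1}|Q|\ge s_j\Bigl(\mu-\frac{|Q|}K\Bigr).$$

The ranges $[s_{j+1},s_j)$ are disjoint. Integrating (5) over them and summing over all copies proves the lemma. ∎

### 7.3 The gap

*Proof of Lemma 11.* Each copy has diameter at most $1$ and meets the axis. The copies and the final free intervals join $0$ to $ne_1$, and both of these points are anchors. This gives (C1).

For (C2), use a minimum spanning tree in each copy of $Q\cup S$, together with the final free intervals. The total length is

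$$\theta n\nu+(1-\theta)n\le n\nu<n(\rho_d+\delta)\mu.$$

By Lemma 12, this is at most $(\rho_d+2\delta)L$ when $J$ and $K$ are sufficiently large, independently of $n$.

For (C3), consider a minimum spanning tree of $A\cup B'$. Edges at a common vertex form angles of at least $60^\circ$. Their unit direction vectors are therefore at least $1$ apart, so a volume bound gives maximum degree at most $3^d$.

Let $s(b)$ be the diameter of the copy containing the hub $b$. Move each $b\in B'$ to the left pole of its copy. This produces a connected graph on $A$ and adds length at most $\sum_{b\in B'}3^ds(b)$. We may thus take $g_b=3^ds(b)$. These numbers sum to at most $3^d|S|\,n\le3^d|S|\,L$, so (C3) holds with $\gamma=3^d|S|$. ∎

*Proof of Theorem 3.* Choose $\delta>0$ with $1/(\rho_d+2\delta)>1/\rho_d-\varepsilon/2$. By Lemma 11, Theorem 7, and Lemma 4, for $r\ge4$ it is NP-hard to achieve any ratio below $(r-\gamma)/(\rho_d+2\delta)$. The constant $\gamma$ does not depend on $r$. For sufficiently large $r$, this bound exceeds $(1/\rho_d-\varepsilon)r$. ∎

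## 8 Discussion and open problems

**The additive term.** We have determined the leading constant, but not the exact threshold for a fixed $r$. In general metrics, that threshold lies between $2r-1$ and $2r$. For pairs, the interval is $[3,4]$ under the Unique Games Conjecture. Our algorithm makes no attempt to select useful Steiner points, which may leave room for an additive improvement.

**Other norms.** Theorem 1 holds in every normed space. The proof of (6) uses that moving along the axis away from a copy increases the distance to all its points, and this can fail for other norms. Is the threshold $(1/\rho-o(1))\,r$ in every normed space of dimension at least two?

## A Omitted proofs

### A.1 Removing vertex weights

Consider a weighted hypergraph of rank $r$ with $h$ vertices and optimum $W>0$. The standard $r$-approximation [3] gives a number $U$ with $W\le U\le rW$.

Fix $\delta<1$ with $1/\delta$ a positive integer. Round every weight up to a positive multiple of $\delta U/h$, and truncate it at $2rU$. The new optimum is at most $W+\delta U\le(1+\delta r)W$. A cover within a factor $r$ of it has weight at most $r(1+\delta)U<2rU$, so it contains no truncated vertex. Its original weight is therefore at most its new weight.

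After division by $\delta U/h$, the weights are polynomially bounded integers. Replace each vertex by that many twins, and replace each hyperedge by all choices of one twin per vertex. A set of twins is a cover exactly when the vertices with all their twins in the set form a cover. An $(r-\eta)$-approximation for unweighted instances thus gives ratio $(r-\eta)(1+\delta r)$ for weighted ones. This is below $r$ for small $\delta$.

### A.2 Bounds from hardness $r-1$

Dinur, Guruswami, Khot, and Regev [7] proved that, for $r\ge3$, vertex cover in hypergraphs of rank $r$ is NP-hard to approximate within any constant below $r-1$. This alone recovers Theorem 2 up to an additive constant.

For the chains of Lemma 10, inequality (4) reads

$$|C|\le\alpha\tau-(\alpha-1)(1-\sigma)m+6\alpha h/n.$$

Take the convex combination of this bound and $|\bigcup M|\le rm$ that eliminates $m$. For large $n/h$, the smaller of the two covers has ratio at most

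$$\frac{r\alpha}{r+(\alpha-1)(1-\sigma)}$$

plus an arbitrarily small constant. This expression is below $r-1$ whenever

$$\alpha<\frac{(r-1)(r-1+\sigma)}{1+(r-1)\sigma}.$$

The right-hand side is at least $(r-1)/\sigma+1-1/\sigma^2\ge r/\sigma-5$, since $1/2\le\sigma\le1$. Hence every ratio below $r/\sigma-5$ is NP-hard to achieve in the spaces of Lemma 10.
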